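\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\shE}{\mathcal E}
\newcommand{\shF}{\mathcal F}
\newcommand{\shO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Indecomposable classes and Galois representations]{Indecomposable classes and Galois representations of moduli spaces of sheaves on K3 surfaces}
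\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frei proved that the $\ell$-adic cohomology of a smooth proper moduli space of stable sheaves on a K3 surface, over any field, is determined as a Galois representation by the dimension of the moduli space and the second cohomology of the surface. We give a short proof that uses neither Markman's monodromy theorem nor the Borel density theorem. The cohomology ring needs at most $24$ generators in each degree, so only the trivial and standard representations of $\so_{23}$ can occur among them. The Galois action on these is read off from the Hodge classes of a very general complex lift.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a smooth proper moduli space of stable sheaves on a K3 surface over a field $k$. We use this term as in \cite{Fr}; see Definition \ref{def}. When $k=\C$, the deformation type of $M$ depends only on its dimension. Deformations do not preserve point counts, but Frei showed that the arithmetic of these spaces is also uniform.

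\begin{thm}[{\cite[Thm.\ 1]{Fr}}]
\label{zeta}
Let $k$ be finite, and for $j=1,2$ let $M_j$ be a smooth proper moduli space of stable sheaves on a K3 surface $S_j$ over $k$. If $S_1$ and $S_2$ have the same zeta function and $\dim M_1=\dim M_2$, then $M_1$ and $M_2$ have the same zeta function.
\end{thm}

Her main theorem concerns the underlying Galois representations. Fix a prime $\ell$ invertible in $k$, put $G=\Gal(\overline k/k)$, and write $\overline X=X\times_k\overline k$.

\begin{thm}[{\cite[Thm.\ 2]{Fr}}]
\label{main}
Let $k$ be any field, and for $j=1,2$ let $M_j$ be a smooth proper moduli space of stable sheaves on a K3 surface $S_j$ over $k$. Suppose that $\dim M_1=\dim M_2$ and that the $G$-representations $H^2(\overline S_1,\Q_\ell)$ and $H^2(\overline S_2,\Q_\ell)$ are isomorphic. Then so are $H^i(\overline M_1,\Q_\ell)$ and $H^i(\overline M_2,\Q_\ell)$, for every $i$.
\end{thm}

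The proof in \cite{Fr} compares each moduli space with a Hilbert scheme of points. It extends the isometries of Mukai and O'Grady to arbitrary fields. It then takes the ring isomorphisms that Markman's monodromy theorem \cite[Thm.\ 3.10]{Ma08} attaches to integral isometries of the Mukai lattice, and passes to $\ell$-adic isometries by Borel density. The two Hilbert schemes are compared through the motivic decomposition of de Cataldo and Migliorini.

We give a proof that needs none of these four steps. It keeps the standard facts on deformation type, families and lifting, and adds the action of $\so(H^2)\cong\so_{23}$ on cohomology found by Looijenga--Lunts and Verbitsky. The idea is to work with the space $Q$ of \emph{indecomposables}, that is, classes of positive degree modulo products. Each graded piece of $Q$ is a quotient of the $24$-dimensional cohomology of the surface, so it is a sum of trivial and standard representations of $\so_{23}$. Both are generated by Hodge classes. If the surface is lifted to a sufficiently general complex K3 surface, then $G$ fixes all Hodge classes in $Q$. It follows that \emph{every} graded ring isomorphism that is equivariant in degree two is equivariant in all degrees, and such an isomorphism is easy to find.

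The closest earlier argument is that of Floccari \cite{Fl}. He uses the same Lie algebra, together with the Mumford--Tate conjecture, to compare Galois representations of hyperk\"ahler varieties after a finite extension of the ground field. Our way of extending an isometry to the whole ring in Section \ref{iso} is his. The principle that degree two and the ring structure determine the Galois action already appears in Frei's poster \cite{FrP}. Orthogonal complements to the decomposable classes, and their splitting into trivial and standard parts, are due to Markman \cite[Cor.\ 4.6, Lem.\ 4.8]{Ma08}, who studies them through monodromy. What we add is the use of Hodge classes on a very general lift to determine the action of all of $G$, with no monodromy computation and no field extension. Over $\C$, Maulik, Shen and Yin \cite{MSY} have recently used hyperholomorphic bundles to identify the homological motives of equidimensional moduli spaces on one surface.

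\subsection*{Outline}
Section \ref{model} recalls the standard facts and chooses the complex lift. Section \ref{gen} describes the indecomposables. It rests on Markman's earlier theorem on generators \cite{Ma02}, of which we include a short proof. Section \ref{red} reduces equivariance to degree two, and Section \ref{iso} proves both theorems.

\section{The moduli space and its complex model}
\label{model}

\begin{define}
\label{def}
Let $S$ be a K3 surface over $k$ with an ample class $H$, and let $v=(r,L,s)\in\Z\oplus\Pic(S)\oplus\Z$ be primitive over $\overline k$. Suppose that every Gieseker $H$-semistable sheaf $F$ on $\overline S$ with $\ch(F)\sqrt{\td S}=v$ is stable. We call the moduli scheme $M=M_H(S,v)$ of these sheaves, if it is non-empty, a \emph{smooth proper moduli space of stable sheaves}.
\end{define}

Such an $M$ is smooth and projective of dimension $2n=L^2-2rs+2$ \cite{Mu,La1}. If $n=0$ it is a point \cite[Thm.\ 6.1.6]{HL} and there is nothing to prove, so we assume $n\geq1$. We use three standard facts.

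\begin{enumerate}[(A)]
\item \emph{Deformation type.} If $k=\C$, then $M$ is a hyperk\"ahler manifold deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface \cite{OG,Hu99,Yo}. (To cover all $v$ and $H$ of Definition \ref{def} at once, view $M$ as a Bridgeland moduli space \cite[\S14]{Br} and apply \cite{Bo}.) Hence $M$ is connected, it has no odd rational cohomology, and $h^{2,0}(M)=1$. Moreover $b_2(M)=22$ if $n=1$, and $b_2(M)=23$ if $n\geq2$ \cite{Be,Go}.

\item \emph{Families.} Suppose that $(\overline S,H,L)$ is a closed fiber of a family of triples over a complete discrete valuation ring or a smooth complex variety. Over a neighborhood of this point, semistable sheaves with vector $v$ remain stable, and their moduli spaces form a smooth projective family. Universal sheaves exist \'etale locally on this family, and also on $M$. See \cite[Thm.\ 0.2]{La1} and \cite[\S4]{La2} for the construction. Smoothness is Mukai's argument \cite{Mu}: the trace is injective on $\Ext^2(F,F)$, and it sends the obstruction of $F$ to that of $\det F=L$ \cite{LO}, which vanishes.

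\item \emph{Lifting.} In positive characteristic, $(\overline S,H,L)$ lifts to a complete discrete valuation ring of characteristic zero with residue field $\overline k$ \cite[Prop.\ 1.5]{Ch}.
\end{enumerate}

Since $M$ need not be fine, we use the following substitute for the Chern character of a universal sheaf \cite[\S3]{Ma02}. Throughout, $\pi$ denotes a projection that forgets the surface. Fix $m\gg0$. For a local universal sheaf $\shE$, put $W=\pi_*\shE(mH)$, a vector bundle of some rank $\rho>0$. Local universal sheaves are locally isomorphic, uniquely up to scalars, and scalars act trivially on
\[
\mathcal U=\shE\otimes W^\vee\qquad\text{and}\qquad\mathcal W=(W^\vee)^{\otimes\rho}\otimes\det W.
\]
So these glue to sheaves on $S\times M$ and $M$, defined over $k$. Set
\[
u=\ch(\mathcal U)\cdot\ch(\mathcal W)^{-1/\rho}\ \in\ \bigoplus_iH^{2i}(\overline S\times\overline M,\Q_\ell(i)),
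\]
where the root $\ch(\mathcal W)^{1/\rho}$ has constant term $\rho$. The class $u$ is $G$-invariant. The construction also applies to the families in (B) and commutes with base change.

\begin{prop}
\label{lift}
There is a smooth proper moduli space of stable sheaves $M'=M_{H'}(S',(r,L',s))$ on a complex K3 surface $S'$ such that:
\begin{enumerate}[(i)]
\item there are graded ring isomorphisms $H^*(\overline S,\Q_\ell)\cong H^*(S',\Q_\ell)$ and $H^*(\overline M,\Q_\ell)\cong H^*(M',\Q_\ell)$ which, with Tate twists, carry $H,L,u$ to the corresponding classes $H',L',u'$;
\item $\Pic(S')\otimes\Q$ is spanned by $H'$ and $L'$.
\end{enumerate}
\end{prop}

\begin{proof}
If necessary, lift $(\overline S,H,L)$ to characteristic zero by (C). Descend the resulting triple to the algebraic closure of a finitely generated field, and embed that field in $\C$. By the local Torelli theorem \cite[Ch.\ 6]{HuK3}, the small deformations of this complex triple are parametrized by an open subset of the smooth period quadric in $\PP(\langle H,L\rangle^\perp_\C)$. Since $H$ is ample, they are realized by an algebraic family over a smooth variety. A rational class outside the span of $H$ and $L$ has type $(1,1)$ only along a hyperplane section of the quadric. So a very general member $(S',H',L')$ satisfies (ii).

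The vector $v$ stays primitive at each step. By (B), the moduli space and the class $u$ extend over both families, once $m$ is large enough for both. Smooth proper base change and the comparison with singular cohomology give (i).
\end{proof}

\section{Markman's generators and the indecomposable classes}
\label{gen}

Fix a complex model as in Proposition \ref{lift} and an embedding $\Q_\ell\subset\C$. Put
\[
V=\bigoplus_iH^{2i}(\overline S,\Q_\ell(i))\otimes_{\Q_\ell}\C,\qquad
R=\bigoplus_iH^{2i}(\overline M,\Q_\ell(i))\otimes_{\Q_\ell}\C,
\]
with graded pieces $V^{2i}$ and $R^{2i}$. Let
\[
D=R^{>0}\cdot R^{>0},\qquad Q=R^{>0}/D.
\]
Note that $Q^2=R^2$. Each of these spaces has a $\C$-linear action of $G$, and on $R$ this action is by graded algebra automorphisms. Through $S'$ and $M'$, each is also the complexification of a polarizable rational Hodge structure of weight zero. A \emph{Hodge class} is a rational class of type $(0,0)$.

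The group $G$ need not preserve these Hodge structures. However, the Hodge classes in $V$ are spanned by $1$, $H$, $L$ and the class of a point, so $G$ fixes all of them. This property passes to $Q$.

\begin{prop}
\label{indec}
The following hold.
\begin{enumerate}[(i)]
\item $\dim Q^{2i}\leq24$ for all $i$.
\item $G$ fixes every Hodge class in $Q$.
\item $R^2\cong V^2\oplus\C^{\,b_2(M)-22}$ as $G$-representations, with trivial action on the second summand.
\end{enumerate}
\end{prop}

\begin{proof}
For $i>0$, let $\theta_i\colon V\to Q^{2i}$ send $x$ to the class of the degree $2i$ part of $\pi_*(xu)$. It is $G$-equivariant because $u$ is invariant. It is a morphism of rational Hodge structures because $u'$ is algebraic. It is surjective by Lemma \ref{generate} below, which gives (i). Polarizable Hodge structures are semisimple, so each Hodge class in $Q^{2i}$ is the image of one in $V$. This gives (ii).

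Let $N\subset V$ be the span of the Hodge classes and let $T=\langle H,L\rangle^\perp\subset V^2$. By the Hodge index theorem $V=T\oplus N$, and both summands are $G$-stable. Since $h^{2,0}(S')=h^{2,0}(M')=1$, the kernel of $\theta_1$ is a Hodge substructure of type $(0,0)$, so it lies in $N$. Thus $R^2$, like $V^2$, is the direct sum of $T$ and a trivial representation. Counting dimensions gives (iii).
\end{proof}

\begin{lemma}[Markman \cite{Ma02}]
\label{generate}
The homogeneous components of the classes $\pi_*(xu)$, for $x\in V$, generate the algebra $R$.
\end{lemma}

\begin{proof}
We work on $M'$ and prove Markman's formula for the diagonal $\Delta$, using (A) in place of his excess intersection computation. Let $A\subset R$ be the subalgebra generated by the given classes. Let $u_1,u_2$ be the two pullbacks of $u'$ to $S'\times M'\times M'$, and put
\[
\xi=-\pi_*(u_1^\vee\,u_2\,\td S')\in A\otimes A,
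\]
where $\vee$ acts by $(-1)^i$ in degree $2i$. Regard $\xi$ as a Chern character, and let $c\in A\otimes A$ be the corresponding Chern class $c_{2n}$. It suffices to show that $c=[\Delta]$, since then $y=[\Delta]_*y\in A$ for all $y\in R$.

The bundles $\PP(W)$ of lines in $W$ glue to a $\PP^{\rho-1}$-bundle $P\to M'$. Pullback along a bundle of projective spaces is injective on rational cohomology. The sheaves $\shE\otimes\shO_{\PP(W)}(1)$ glue to a sheaf $\shF$ on $S'\times P$, and $u'$ pulls back to $\ch(\shF)e^\eta$, where $\eta=-c_1(W\otimes\shO_{\PP(W)}(1))/\rho$. By Grothendieck--Riemann--Roch, the pullback of $\xi$ to $P\times P$ is
\[
-\ch(K)\,e^{\eta_2-\eta_1},\qquad\text{where } K=\mathbf R\pi_*\mathbf R\mathcal Hom(\shF_1,\shF_2).
\]

For distinct points $F_1,F_2$ of $M'$, stability and Serre duality give $\Hom(F_1,F_2)=\Ext^2(F_1,F_2)=0$. So over the complement of $\Delta$, the complex $K[1]$ is a vector bundle of rank $2n-2$. There the pullback of $\xi$ has only $2n-2$ Chern roots, so $c$ vanishes off $\Delta$. By the Gysin sequence, $c=\lambda[\Delta]$ for a scalar $\lambda$.

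On the diagonal of $P\times P$, the restriction of $K$ has cohomology sheaves $\shO$, the pullback of $T_{M'}$, and $\shO$, in degrees $0,1,2$. Hence $c|_\Delta=c_{2n}(T_{M'})=[\Delta]|_\Delta$. The degree of this class is the Euler characteristic of $M'$, which is positive by (A). So $\lambda=1$.
\end{proof}

\section{Reduction to degree two}
\label{red}

Assume in this section that $n\geq2$. Let $q$ be the Beauville--Bogomolov form of $M'$ on the $23$-dimensional space $R^2$. It is non-degenerate, invariant under deformation, and positive on ample classes \cite{Be}. Fix an ample class $h$ of $M'$. By Proposition \ref{indec}(ii), $G$ fixes $h$.

Each $x\in R^2$ that satisfies the hard Lefschetz theorem determines an $\mathfrak{sl}_2$-triple of operators on $R$. These triples generate a graded Lie algebra. Let $\g$ be the derived algebra of its degree zero part. By construction $\g$ is defined over $\Q$, and it depends only on the graded algebra $R$. In particular, $G$ normalizes $\g$. We use the following theorem of Looijenga--Lunts \cite[\S4]{LL} and Verbitsky \cite{Ve}; see also \cite[\S2]{GKLR}.

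\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item The Lie algebra $\g$ acts on $R$ by derivations, and restriction to $R^2$ identifies it with $\so(R^2,q)$. It contains the operator that multiplies classes of Hodge type $(a,b)$ by $a-b$.
\end{enumerate}

Since it acts by derivations, $\g$ preserves $D$ and acts on $Q$.

\begin{lemma}
\label{span}
For $d=0,2$, every $\g$-linear map $f\colon R^d\to Q$ is $G$-equivariant. The images of these maps span $Q$.
\end{lemma}

\begin{proof}
As $\g$ is defined over $\Q$, we may assume that $f$ is rational. By (D), it then takes Hodge classes to Hodge classes. Put $x=1$ if $d=0$ and $x=h$ if $d=2$. Then $G$ fixes $x$, and it fixes $f(x)$ by Proposition \ref{indec}(ii). For $\sigma\in G$, the map $\sigma f\sigma^{-1}$ is again $\g$-linear, and it agrees with $f$ on $x$. Since $R^d$ is an irreducible $\g$-module, $\sigma f\sigma^{-1}=f$.

By Weyl's dimension formula, the only irreducible representations of $\so_{23}$ of dimension at most $24$ are the trivial and the standard one. So by Proposition \ref{indec}(i), each $Q^{2i}$ is a direct sum of copies of $R^0$ and $R^2$.
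\end{proof}

\begin{lemma}
\label{rigid}
A graded algebra automorphism $\tau$ of $R$ that acts trivially on $Q$ is the identity.
\end{lemma}

\begin{proof}
Since $Q^2=R^2$, the map $\tau$ fixes $h$. So it preserves integration and the Lefschetz decomposition, and hence the polarization that $h$ defines on each $R^{2i}$. By the Hodge--Riemann relations, this bilinear form is non-degenerate on the Hodge substructure $D^{2i}$. For $i>0$, the orthogonal complement $C^{2i}$ of $D^{2i}$ is therefore $\tau$-stable and maps isomorphically onto $Q^{2i}$. Thus $\tau$ is the identity on the spaces $C^{2i}$, which generate $R$.
\end{proof}

Now take $M_1$ and $M_2$ of the same dimension $2n\geq4$, each with its own complex model. We mark the associated objects with subscripts.

\begin{prop}
\label{auto}
If an isomorphism of graded algebras $\phi\colon R_1\to R_2$ is $G$-equivariant in degree two, then it is $G$-equivariant.
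\end{prop}

\begin{proof}
Conjugation by $\phi$ carries $\g_1$ to $\g_2$. So if $f\colon R_1^d\to Q_1$ is $\g_1$-linear, with $d=0$ or $2$, then $\phi f\phi^{-1}\colon R_2^d\to Q_2$ is $\g_2$-linear. Both maps are equivariant by Lemma \ref{span}. Since $\phi$ is equivariant on $R_1^d$, the map $\phi f$ is equivariant too. Hence
\[
\phi(\sigma f(x))=\phi f(\sigma x)=\sigma\phi(f(x))\qquad\text{for }\sigma\in G,\ x\in R_1^d.
\]
The classes $f(x)$ span $Q_1$, so $\sigma^{-1}\phi^{-1}\sigma\phi$ acts trivially on $Q_1$. By Lemma \ref{rigid}, it is the identity of $R_1$.
\end{proof}

\section{A Galois equivariant ring isomorphism}
\label{iso}

\begin{prop}
\label{ring}
Suppose that $\dim M_1=\dim M_2\geq4$ and that $V_1^2\cong V_2^2$ as $G$-representations. Then there is a $G$-equivariant isomorphism of graded algebras $R_1\to R_2$.
\end{prop}

\begin{proof}
First, $G$ acts on each $R_j^2$ by isometries. Indeed, it normalizes $\so(R_j^2,q_j)$, so it preserves $q_j$ up to scalars, and it fixes the non-isotropic vector $h_j$.

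Proposition \ref{indec}(iii) gives an equivariant linear isomorphism $a\colon R_1^2\to R_2^2$. Its adjoint $a^*$ with respect to the bilinear forms $q_j$ is also equivariant. Like any invertible complex matrix, $a^*a$ has a square root $b$ that is a polynomial in $a^*a$. Then $b$ is self-adjoint and equivariant, so $f=ab^{-1}$ is an equivariant isometry.

By (A), the manifolds $M_1'$ and $M_2'$ are deformation equivalent. Parallel transport gives a graded algebra isomorphism $\psi\colon R_1\to R_2$ that is an isometry in degree two. As $23$ is odd, we may replace $f$ by $-f$ if necessary to arrange that $f\psi^{-1}\in\mathrm{SO}(R_2^2)$. This group is connected, hence generated by exponentials. By (D), $f\psi^{-1}$ therefore extends to a graded algebra automorphism $\gamma$ of $R_2$. The isomorphism $\gamma\psi$ equals $f$ in degree two, so it is equivariant by Proposition \ref{auto}.
\end{proof}

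\begin{proof}[Proof of Theorem \ref{main}]
The odd cohomology of $\overline M_j$ vanishes by (A) and Proposition \ref{lift}. We have $R_1^{2i}\cong R_2^{2i}$ as $G$-representations for all $i$. For $n\geq2$ this is Proposition \ref{ring}. For $n=1$ it is Proposition \ref{indec}(iii), since $R_j^0$ and $R_j^4$ are then trivial of dimension one.

It remains to descend from $\C$ to $\Q_\ell$. The equivariant maps
\[
H^{2i}(\overline M_1,\Q_\ell(i))\longrightarrow H^{2i}(\overline M_2,\Q_\ell(i))
\]
form a $\Q_\ell$-vector space whose formation commutes with extension of scalars. The determinant is a polynomial on this space that is non-zero at a complex point. Since $\Q_\ell$ is infinite, it is non-zero at a $\Q_\ell$-point. Twisting by $\Q_\ell(-i)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
To obtain $R_1^{2i}\cong R_2^{2i}$, we used only that $G$ acts by graded algebra automorphisms and satisfies Proposition \ref{indec} (and, for $n=1$, acts trivially in top degree). These properties pass to the action of $\Z$ through the semisimple part of Frobenius, because Jordan decomposition is compatible with tensor products and equivariant linear maps. For this action, equality of the zeta functions of $S_1$ and $S_2$ means that $V_1^2\cong V_2^2$. Hence Frobenius has the same characteristic polynomial on $R_1^{2i}$ and $R_2^{2i}$ for every $i$, and the Lefschetz trace formula gives the result.
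\end{proof}

\begin{remark}
The two methods have different by-products. For a single surface $S$, Frei's gives an explicit correspondence that induces an equivariant ring isomorphism between the $\Q_\ell$-cohomology of $M$ and that of $S^{[n]}$. The ring isomorphism of Proposition \ref{ring} requires an extension of scalars, but it exists for two different surfaces under the hypothesis of Theorem \ref{main} alone.
\end{remark}

\end{document}
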